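\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OI}{\mathcal{O}_{\infty}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RD}{\mathrm{dim}_{\mathrm{Rok}}^{\mathrm{c}}}

\title[A local-global principle for group actions]{A local-global principle for Jiang--Su stable actions, and Rokhlin dimension}
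\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Jiang--Su stabilization of an action of a second countable locally compact group on a separable unital $C^*$-algebra is determined, up to cocycle conjugacy, by its stabilizations by the universal UHF algebra $\cQ$ and by $\OI$, together with their identification over $\cQ \otimes \OI$. No nuclearity, simplicity, amenability or outerness is assumed. For a Jiang--Su stable action of a finite group with finite Rokhlin dimension, we show that the Rokhlin dimension with commuting towers exceeds that of the $\OI$-stabilization by at most one. For simple nuclear algebras it is therefore determined, up to one, by equivariant $KK$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Rokhlin dimension was defined in \cite{HWZ}, in one version which requires the towers to commute and one which does not. For finite groups the two behave very differently. In the cases which are understood, finiteness of the second is a condition on traces (\cite{GHV}). The first, written $\RD$, is obstructed by equivariant $K$-theory (\cite{HP15}). Hirshberg and Phillips used this obstruction in \cite{HP} to find arbitrarily large finite values of $\RD$ on simple AF algebras. They asked what the value means in terms of $K$-theory, and whether actions with a given value can be classified. Their upper bounds come from building a free $G$-space into the construction of the action. To our knowledge, there has been no general way to produce commuting towers in a stably finite algebra from $K$-theoretic information.

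The difficulty is a familiar one in classification theory. The natural regularity assumption is absorption of the Jiang--Su algebra $\cZ$, but the available methods are much stronger in two special cases. After tensoring with the universal UHF algebra $\cQ$, there are many projections and one can divide by integers. After tensoring with $\OI$ there are no traces, and in the simple nuclear case one has the theorem of Gabe and Szab\'o (\cite{GS}). We show that these two special cases together determine the general one.

More precisely, let $\af$ and $\bt$ be actions of a second countable locally compact group on arbitrary separable unital $C^*$-algebras. We prove in Theorem~\ref{T_Main} that
\emph{$\af \otimes \id_{\cZ}$ and $\bt \otimes \id_{\cZ}$ are cocycle conjugate if and only if there are cocycle conjugacies}
\[
\af \otimes \id_{\cQ} \simeq \bt \otimes \id_{\cQ}
\qquad \mbox{\emph{and}} \qquad
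\af \otimes \id_{\OI} \simeq \bt \otimes \id_{\OI}
\]
\emph{which become asymptotically unitarily equivalent over $\cQ \otimes \OI$.}
The same holds for conjugacy. As far as we know, this is new even for the trivial group. It resembles the arithmetic square of homotopy theory: $\OI$ carries the integral information, $\cQ$ carries the traces, and they are compared over $\cQ \otimes \OI$.

The same principle applies to Rokhlin dimension. Suppose that the group is finite and that $\af \otimes \id_{\cZ}$ has finite Rokhlin dimension, without commuting towers. We prove in Theorem~\ref{T_Rok} that
\begin{equation}\label{Eq_Intro}
\RD (\af \otimes \id_{\OI}) \leq \RD (\af \otimes \id_{\cZ}) \leq \RD (\af \otimes \id_{\OI}) + 1 .
\end{equation}
Again the algebra is an arbitrary separable unital one, and the term $1$ cannot be removed. For simple nuclear algebras it follows that the value is an invariant of the equivariant $KK$-class, up to one. Under a finite generation hypothesis, the obstruction of \cite{HP15, HP}, applied to all subgroups, is then the only obstruction to commuting towers (Corollary~\ref{C_KK}). We also deduce that actions with finite $\RD$ on stably finite classifiable algebras are classified by equivariant $KK$-theory and traces (Corollary~\ref{C_Class}).

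The closest earlier work is Winter's localization technique (\cite{Wi}). It obtains an isomorphism of $\cZ$-stabilizations from compatible isomorphisms over two UHF algebras of coprime types, and rests on the fact that the join of two such algebras embeds in $\cZ$ (\cite{RW}). Szab\'o gave a related reduction to UHF algebras for absorption of strongly self-absorbing actions (\cite{Sz3}). In those results both local problems remain stably finite if the original one is. We follow Winter's strategy, but use the join of $\cQ$ and $\OI$. This algebra has no unital homomorphism to $\cZ$. Our starting point is that it has approximate ones (Theorem~\ref{T_Emb}). The proof combines Voiculescu's theorem that cones are quasidiagonal (\cite{Vo}), whose use in regularity theory goes back at least to \cite{SWW}, with the pair of Fock representations from \cite{Pi}.

We treat only unital algebras, and we leave the following questions open.

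\begin{qst}
Suppose we are given a $\cQ$-stable action, an $\OI$-stable action, and a cocycle conjugacy between them over $\cQ \otimes \OI$. Do these data always come from a $\cZ$-stable action?
\end{qst}

\begin{qst}
Which of the two values in (\ref{Eq_Intro}) occurs for a given action? Does (\ref{Eq_Intro}) hold for compact Lie groups?
\end{qst}

Section~\ref{Sec_Emb} fixes notation and constructs the approximate homomorphisms. The theorem on cocycle conjugacy is in Section~\ref{Sec_CC}. Section~\ref{Sec_Rok}, which does not depend on Section~\ref{Sec_CC}, deals with Rokhlin dimension. These sections use no classification theorems. In Section~\ref{Sec_Nuc} we combine them with classification theorems for simple nuclear algebras.

\section{Preliminaries and an approximate embedding}\label{Sec_Emb}

Tensor products are minimal, and actions are point-norm continuous. We abbreviate ``unital completely positive'' to ``ucp''. A sequence (or net) of ucp maps $\Lambda_k$ with common domain is \emph{asymptotically multiplicative} if $\| \Lambda_k (x y) - \Lambda_k (x) \Lambda_k (y) \| \to 0$ for all $x$ and $y$. The convergence is then uniform on compact sets. This property is preserved by tensoring with an identity map or with another such sequence.

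Groups always act trivially on $\cZ$, $\cQ$ and $\OI$. Each of these algebras, and each tensor product of them, is isomorphic to its own tensor square and infinite tensor power, absorbs $\cZ$, and has connected unitary group. All of its unital endomorphisms are asymptotically inner. See \cite{TW} and \cite[Theorem 2.2]{DW}. In particular, the flip on its tensor square is approximately inner.

\begin{dfn}
The \emph{join} of unital nuclear $C^*$-algebras $C$ and $D$ is
\[
C \star D = \{ f \in C ([0,1], C \otimes D) \colon f (0) \in C \otimes 1, \ f (1) \in 1 \otimes D \} .
\]
We regard $f (0)$ as an element of $C$ and $f (1)$ as an element of $D$. We set
\[
\cP = \cQ \star \OI .
\]
\end{dfn}

Actions on $C$ and $D$ induce an action on $C \star D$. We have $C (X) \star C (Y) \cong C (X \star Y)$. If $p$ and $q$ are coprime, then the dimension drop algebra $M_p \star M_q$ embeds unitally in $\cZ$ (\cite{JS, RW}).

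Slicing by states gives conditional expectations $E_0$ and $E_1$ from $C \otimes D$ onto $C \otimes 1$ and $1 \otimes D$. The formula
\begin{equation}\label{Eq_T}
(T f) (t) = f (t) + (1 - t) (E_0 - \id) (f (0)) + t (E_1 - \id) (f (1))
\end{equation}
defines a projection from $C ([0,1], C \otimes D)$ onto $C \star D$ with $\| T \|_{\mathrm{cb}} \leq 3$. It follows that, for any $C^*$-algebra $B$, the algebra $B \otimes (C \star D)$ consists of the paths in $B \otimes C \otimes D$ which start in $B \otimes C \otimes 1$ and end in $B \otimes 1 \otimes D$.

Every finite dimensional unital representation of $M_n \star \OI$ has dimension divisible by $n$. The next lemma shows that this fails for approximate representations.

\begin{lem}\label{L_Rep}
Let $V$ be a finite dimensional unitary representation of a group $G$ which has an invariant unit vector $v$. Then there are positive integers $m_k$ and an asymptotically multiplicative sequence of equivariant ucp maps
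\[
\rho_k \colon B (V) \star \OI \to B \bigl( \C \oplus (V \otimes \C^{m_k}) \bigr) .
\]
Here $G$ acts trivially on $\C$ and $\C^{m_k}$, and by conjugation on operators.
\end{lem}

\begin{proof}
Let $s_1, s_2, \ldots$ be the generators of $\OI$. Consider the Hilbert space with orthonormal basis the finite words in the letters $1, 2, \ldots$. Write it as $\C \oplus H$, with $\C$ spanned by the empty word. Let $\pi' (s_i)$ be the isometry which adds the letter $i$ at the front of a word, and let $\pi (s_i)$ be its restriction to $H$. These formulas define unital representations of $\OI$ on $\C \oplus H$ and on $H$. Since $\pi' (s_i) - (0 \oplus \pi (s_i))$ has rank one, $\pi' (b) - (0 \oplus \pi (b))$ is compact for all $b \in \OI$.

The algebra $C = \C \star \OI$ is the unitization of a cone, so it is quasidiagonal (\cite{Vo}). Let $\sigma_0$ be a faithful unital representation of $C$ with infinite multiplicity on a separable Hilbert space $L_0$. Set $\sigma = (\pi \circ \ev_1) \oplus \sigma_0$, acting on $L = H \oplus L_0$. Then $\sigma$ is faithful, and its range contains no nonzero compact operator. By \cite[Theorem 7.2.5]{BO}, there are nonzero finite rank projections $P_k$ on $L$ which converge strongly to $1$ and asymptotically commute with $\sigma (C)$. Let $m_k$ be the rank of $P_k$.

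Let $\Sigma$ be the restriction of $\id \otimes \sigma$ to $B (V) \star \OI \subseteq B (V) \otimes C$. On $V \otimes H$ we have $\Sigma (f) = 1 \otimes \pi (f (1))$. In particular, $v \otimes H$ is a reducing subspace. Define a representation $\Sigma'$ on $\C \oplus (V \otimes L)$ by letting $\Sigma' (f)$ be $\pi' (f (1))$ on $\C \oplus (v \otimes H)$, and $\Sigma (f)$ on the orthogonal complement of this subspace. Since $G$ acts trivially on $\C \oplus (v \otimes H)$, the representation $\Sigma'$ is equivariant. Moreover, $\Sigma' (f) - (0 \oplus \Sigma (f))$ is compact for all $f$.

The invariant projections $1 \oplus (1 \otimes P_k)$ asymptotically commute with $0 \oplus \Sigma (f)$. They converge strongly to $1$, so they also asymptotically commute with compact operators, and hence with $\Sigma' (f)$. Take $\rho_k$ to be the compression of $\Sigma'$ by $1 \oplus (1 \otimes P_k)$.
\end{proof}

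\begin{thm}\label{T_Emb}
There is an asymptotically multiplicative sequence of ucp maps $\iota_k \colon \cP \to \cZ$.
\end{thm}

\begin{proof}
Write $\cQ$ as the closure of an increasing union of algebras $M_{n!}$. The trace preserving conditional expectations induce ucp maps $\cP \to M_{n!} \star \OI \subseteq \cP$ which converge pointwise to the identity. It is therefore enough to prove the theorem with $E = M_n \star \OI$ in place of $\cP$.

We claim that the maps $f \mapsto f \otimes 1$ and $f \mapsto 1 \otimes f (0)$ are homotopic as unital homomorphisms $E \to E \otimes M_n$. An element of $E \otimes M_n$ is a path in $M_n \otimes \OI \otimes M_n$ from $M_n \otimes 1 \otimes M_n$ to $1 \otimes \OI \otimes M_n$. Choose a path of unitaries $a_r \in M_n \otimes 1 \otimes M_n$ from $1$ to the flip. The formula
\[
t \mapsto a_r (f (t) \otimes 1) a_r^*
\]
defines an element of $E \otimes M_n$, because $a_r$ commutes with $f (1) \otimes 1$. For $r = 1$ we get a path $\widetilde{f}$ in $1 \otimes \OI \otimes M_n$ with $\widetilde{f} (0) = 1 \otimes 1 \otimes f (0)$. The paths $t \mapsto \widetilde{f} (r t)$ also lie in $E \otimes M_n$, and letting $r$ decrease to $0$ proves the claim.

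The homotopy is a unital homomorphism $E \to E \star M_n$. Apply Lemma~\ref{L_Rep} with the trivial group and $V = \C^n$. Applying $\rho_k \otimes \id_{M_n}$ pointwise gives asymptotically multiplicative ucp maps
\[
E \star M_n \to M_{1 + n m_k} \star M_n .
\]
Since $1 + n m_k$ and $n$ are coprime, the last algebra embeds unitally in $\cZ$.
\end{proof}

\begin{rmk}
There is no unital homomorphism $\cP \to \cZ$. The ideal $\ker (\ev_0)$ has no tracial state, and the trace on $\cZ$ is faithful, so such a homomorphism would factor through $\cQ$. But $\cZ$ has no nontrivial projections.
\end{rmk}

\section{Cocycle conjugacy}\label{Sec_CC}

In this section $G$ is a second countable locally compact group, and $(A, \af)$ and $(B, \bt)$ are separable unital $C^*$-algebras with actions of $G$. We use the formalism of \cite{SzC}.

A \emph{pair} from $A$ to $B$ consists of a linear contraction $\ph \colon A \to B$ and a continuous function $g \mapsto w_g$ from $G$ to the unit ball of $B$. We usually denote it just by $\ph$. It is a \emph{morphism} if $\ph$ is a unital homomorphism, each $w_g$ is unitary, and
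\begin{equation}\label{Eq_Mor}
w_{g h} = w_g \bt_g (w_h), \qquad w_g \bt_g (\ph (a)) w_g^* = \ph (\af_g (a)) .
\end{equation}
Morphisms are composed by the rule $(\psi, v) \circ (\ph, w) = (\psi \circ \ph, \psi (w) v)$. The invertible morphisms are the \emph{cocycle conjugacies}. For any pair, any unitary $u \in B$, and any equivariant ucp map $\Lambda$ defined on $B$, set
\[
\Ad (u) \circ (\ph, w) = \bigl( u \ph (\cdot) u^*, \, g \mapsto u w_g \bt_g (u)^* \bigr),
\qquad
\Lambda \circ (\ph, w) = (\Lambda \circ \ph, \Lambda (w)) .
\]

We topologize pairs using the pseudometrics
\[
d \bigl( (\ph, w), (\ph', w') \bigr) = \max \Bigl( \max_{a \in S} \| \ph (a) - \ph' (a) \|, \ \max_{g \in K} \| w_g - w_g' \| \Bigr),
\]
for finite subsets $S$ of the unit ball of $A$ and compact sets $K \subseteq G$. The letter $d$ always denotes one of these in this section. Unitaries act isometrically, so
\[
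\overline{d} (\ph, \ph') = \inf_u d (\Ad (u) \circ \ph, \ph')
\]
is also a pseudometric. We write $\ph \approx \ph'$ if $\overline{d} (\ph, \ph') = 0$ for all $d$. Two morphisms are \emph{asymptotically unitarily equivalent} if there is a continuous path of unitaries $(u_t)_{t \in [0, 1)}$ such that $\Ad (u_t) \circ \ph \to \ph'$ as $t \to 1$. For morphisms, both relations are compatible with composition and with tensoring by an identity map.

\begin{thm}\label{T_Main}
The following are equivalent.
\begin{enumerate}
\item\label{I_Z}
The actions $\af \otimes \id_{\cZ}$ and $\bt \otimes \id_{\cZ}$ are cocycle conjugate.
\item\label{I_Loc}
There are cocycle conjugacies
\[
\Phi_0 \colon A \otimes \cQ \to B \otimes \cQ
\qquad \mbox{and} \qquad
\Phi_1 \colon A \otimes \OI \to B \otimes \OI
\]
such that $\Phi_0 \otimes \id_{\OI}$ and $\Phi_1 \otimes \id_{\cQ}$ are asymptotically unitarily equivalent as morphisms $A \otimes \cQ \otimes \OI \to B \otimes \cQ \otimes \OI$.
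\end{enumerate}
The equivalence also holds with equivariant isomorphisms in place of cocycle conjugacies, if the path of unitaries in (\ref{I_Loc}) is required to be $G$-invariant.
\end{thm}

We call the last statement the \emph{strict case}. In that case, everything below is to be read with all cocycles equal to $1$ and all unitaries invariant. The unitaries we construct are then invariant too.

For a morphism $\ph \colon A \to B \otimes \cP$, we write $\ph_t \colon A \to B \otimes \cQ \otimes \OI$ for its evaluation at $t$. Thus $\ph_0$, together with its cocycle, takes values in $B \otimes \cQ$, and $\ph_1$ takes values in $B \otimes \OI$. Following \cite{Wi}, we call $\ph$ \emph{unitarily suspended} if there is a continuous path of unitaries $(u_t)_{t \in [0, 1)}$ in $B \otimes \cQ \otimes \OI$ such that $u_0 = 1$ and $\ph_t = \Ad (u_t) \circ \ph_0$ for $t < 1$.

The flip on $\cP \otimes \cP$ is not approximately inner, since it acts nontrivially on the center. The following lemma is a substitute.

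\begin{lem}\label{L_Square}
Let $\ph \colon A \to B \otimes \cP$ be unitarily suspended. Let $\ph^{(1)}$ and $\ph^{(2)}$ be the morphisms $A \to B \otimes \cP \otimes \cP$ obtained by using the first and the second copy of $\cP$. Then $\ph^{(1)} \approx \ph^{(2)}$.
\end{lem}

\begin{proof}
Let $Q_1, Q_2$ be copies of $\cQ$, let $O_1, O_2$ be copies of $\OI$, and set
\[
M = B \otimes Q_1 \otimes O_1 \otimes Q_2 \otimes O_2 .
\]
We say that an element of $M$ \emph{omits} one of the last four factors if it lies in the tensor product of the others. Then $B \otimes \cP \otimes \cP$ consists of the continuous functions $f \colon [0, 1]^2 \to M$ such that
\begin{equation}\label{Eq_Bd}
\begin{aligned}
& f (0, t) \mbox{ omits } O_1, & \qquad & f (1, t) \mbox{ omits } Q_1, \\
& f (s, 0) \mbox{ omits } O_2, & & f (s, 1) \mbox{ omits } Q_2 .
\end{aligned}
\end{equation}
Let $T_1$ and $T_2$ be the projection (\ref{Eq_T}) applied in the first and second variables. If a continuous function $f$ satisfies (\ref{Eq_Bd}) to within $\delta$, then $\| f - T_j f \| \leq 2 \delta$ for $j = 1, 2$. So $f$ is within $8 \delta$ of $T_1 T_2 f \in B \otimes \cP \otimes \cP$.

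Fix $d$ and $\ep \in (0, 1)$. Choose $t_0 < 1$ such that $d (\ph_t, \ph_1) < \ep$ for $t \geq t_0$, and set $u (t) = u_{\min (t, t_0)}$. Then $u (0) = 1$,
\begin{equation}\label{Eq_U}
d \bigl( \Ad (u (1)) \circ \ph_0, \ph_1 \bigr) < \ep,
\qquad \mbox{and} \qquad
d \bigl( \Ad (u (t)) \circ \ph_0, \ph_t \bigr) < 2 \ep
\end{equation}
for all $t \in [0, 1]$. Let $u_{i j} (t)$ be the copy of $u (t)$ in $B \otimes Q_i \otimes O_j$, and abbreviate $u_{i j} (1)$ to $u_{i j}$. Let $\chi_i$ be the copy of $\ph_0$ with values in $B \otimes Q_i$.

Set $\delta = \ep / 100$. Using approximate innerness of the flips, choose paths of unitaries $a_r \in Q_1 \otimes Q_2$ and $b_r \in O_1 \otimes O_2$, for $r \in [0, 1]$, such that $a_0 = b_0 = 1$ and, for $i, j = 1, 2$,
\[
\| a_1 u_{1 j} a_1^* - u_{2 j} \| < \delta, \qquad
\| b_1 u_{i 1} b_1^* - u_{i 2} \| < \delta, \qquad
d (\Ad (a_1) \circ \chi_1, \chi_2) < \ep .
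\]
Every $a_r$ commutes with every $b_{r'}$. Set $c_r = u_{1 1}^* a_r^* u_{1 1}$. For $(s, t) \neq (0, 0)$, set $\lambda = \min (1, t / s)$, with $\lambda = 1$ if $s = 0$, and define
\[
N (s, t) = b_{\lambda} \, c_{\max (s, t)} \, b_{\lambda}^* \, b_{\min (s, t)} .
\]
Since $c_0 = 1$, setting $N (0, 0) = 1$ makes $N$ continuous on the square. Define
\[
W (s, t) = u_{2 2} (t) \, a_1 \, N (s, t) \, u_{1 1} (s)^* .
\]

We first check that $W$ nearly intertwines the two morphisms. Each $\Ad (b_r)$ fixes $\chi_1$. Each $\Ad (a_r)$ fixes the copy of $\ph_1$ with values in $B \otimes O_1$, which is within $\ep$ of $\Ad (u_{1 1}) \circ \chi_1$. Therefore $\Ad (c_r)$, and hence also $\Ad (N (s, t))$, moves $\chi_1$ by at most $2 \ep$. With (\ref{Eq_U}), this gives
\begin{equation}\label{Eq_7}
d \bigl( \Ad (W) \circ \ph^{(1)}, \ph^{(2)} \bigr) \leq 2 \ep + 2 \ep + \ep + 2 \ep = 7 \ep,
\end{equation}
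computed in $C ([0, 1]^2, M)$.

We next check the boundary conditions. With $x \approx_{\delta} y$ meaning $\| x - y \| \leq \delta$, we have
\begin{align*}
W (0, t) & = u_{2 2} (t) \, a_1 b_1 u_{1 1}^* a_t^* u_{1 1} b_1^*
 \approx_{2 \delta} u_{2 2} (t) \, a_1 u_{1 2}^* a_t^* u_{1 2}, \\
W (1, t) & = u_{2 2} (t) \, a_1 b_t u_{1 1}^* a_1^*
 \approx_{\delta} u_{2 2} (t) \, b_t u_{2 1}^*, \\
W (s, 0) & = a_1 c_s u_{1 1} (s)^*, \\
W (s, 1) & \approx_{2 \delta} u_{2 2} a_1 u_{1 2}^* a_1^* u_{1 2} b_s u_{1 1} (s)^*
 \approx_{\delta} u_{1 2} b_s u_{1 1} (s)^* .
\end{align*}
The four final expressions omit $O_1$, $Q_1$, $O_2$ and $Q_2$, respectively. So $\| W - T_1 T_2 W \| \leq 24 \delta$. The unitary $W'$ in the polar decomposition of $T_1 T_2 W$ lies in $B \otimes \cP \otimes \cP$, and $\| W - W' \| \leq 48 \delta$. By (\ref{Eq_7}), we get $d (\Ad (W') \circ \ph^{(1)}, \ph^{(2)}) < 8 \ep$.
\end{proof}

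\begin{lem}\label{L_Desc}
\begin{enumerate}
\item\label{I_Faith}
If $\chi, \chi' \colon A \to B \otimes \cZ$ are morphisms such that $\chi \otimes 1_{\cP} \approx \chi' \otimes 1_{\cP}$, then $\chi \approx \chi'$.
\item\label{I_Ex}
If $\ph \colon A \to B \otimes \cP$ is unitarily suspended, then there is a morphism $\overline{\ph} \colon A \to B \otimes \cZ$ such that $\overline{\ph} \otimes 1_{\cP} \approx \ph \otimes 1_{\cZ}$ as morphisms to $B \otimes \cZ \otimes \cP$.
\end{enumerate}
\end{lem}

\begin{proof}
We make two observations. First, if $(\Lambda_k)$ is an asymptotically multiplicative net of equivariant ucp maps, then for any pairs $\eta$ and $\eta'$ with values in its domain,
\begin{equation}\label{Eq_Push}
\limsup_k \overline{d} (\Lambda_k \circ \eta, \Lambda_k \circ \eta') \leq \overline{d} (\eta, \eta') .
\end{equation}
Indeed, one replaces a unitary $u$ by the unitary part of $\Lambda_k (u)$.

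Second, let $\eta$ and $\eta'$ be pairs with values in $B \otimes \cZ$. Place each of them in $B \otimes \cZ \otimes \cZ$, using either copy of $\cZ$ for each. This does not decrease $\overline{d} (\eta, \eta')$. To see this, apply an isomorphism $\mu \colon \cZ \otimes \cZ \to \cZ$, and use the fact that $\mu (\cdot \otimes 1)$ and $\mu (1 \otimes \cdot)$ are approximately inner.

Let $\iota_k$ be as in Theorem~\ref{T_Emb}. Part (\ref{I_Faith}) follows from the two observations, with $\Lambda_k = \id_{B \otimes \cZ} \otimes \iota_k$.

For (\ref{I_Ex}), set $\eta_k = (\id_B \otimes \iota_k) \circ \ph$. Apply (\ref{Eq_Push}) to Lemma~\ref{L_Square}, once with the maps $\id_B \otimes \iota_k \otimes \iota_l$ and once with the maps $\id_B \otimes \iota_k \otimes \id_{\cP}$. Using the second observation in the first case, we get, for every $d$,
\begin{equation}\label{Eq_Cauchy}
\lim_{k, l \to \infty} \overline{d} (\eta_k, \eta_l) = 0
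\qquad \mbox{and} \qquad
\lim_{k \to \infty} \overline{d} (\eta_k \otimes 1_{\cP}, \ph \otimes 1_{\cZ}) = 0 .
\end{equation}
Choose pseudometrics $d_1 \leq d_2 \leq \cdots$ which generate the topology. By the first limit, there are $k_1 < k_2 < \cdots$ and unitaries $v_j \in B \otimes \cZ$ such that
\[
d_j \bigl( \Ad (v_j) \circ \eta_{k_j}, \, \Ad (v_{j + 1}) \circ \eta_{k_{j + 1}} \bigr) < 2^{- j} .
\]
(This is the intertwining argument of \cite[Section 4]{Ga}.) So $\Ad (v_j) \circ \eta_{k_j}$ converges to a pair $\overline{\ph}$, whose linear part is ucp. The pairs $\eta_k$ satisfy multiplicativity, unitarity of the cocycle, and (\ref{Eq_Mor}) up to errors which tend to zero. The norms of these errors are unchanged by $\Ad (v_j)$. Hence $\overline{\ph}$ is a morphism. The second limit in (\ref{Eq_Cauchy}) gives $\overline{\ph} \otimes 1_{\cP} \approx \ph \otimes 1_{\cZ}$.
\end{proof}

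\begin{proof}[Proof of Theorem~\ref{T_Main}]
Let $\Phi \colon A \otimes \cZ \to B \otimes \cZ$ be a cocycle conjugacy. Choose isomorphisms $\theta_0 \colon \cZ \otimes \cQ \to \cQ$ and $\theta_1 \colon \cZ \otimes \OI \to \OI$, and set
\begin{equation}\label{Eq_Loc}
\Phi_j = (\id_B \otimes \theta_j) \circ (\Phi \otimes \id) \circ (\id_A \otimes \theta_j)^{-1} .
\end{equation}
The two isomorphisms $\cZ \otimes \cQ \otimes \OI \to \cQ \otimes \OI$ induced by $\theta_0$ and $\theta_1$ are asymptotically unitarily equivalent, and so are their inverses. This gives (\ref{I_Loc}).

Now assume (\ref{I_Loc}), and let $(u_t)$ be a path of unitaries with
\[
\Ad (u_t) \circ (\Phi_0 \otimes \id_{\OI}) \to \Phi_1 \otimes \id_{\cQ} .
\]
We first arrange that $u_0 = 1$. For any unital $C^*$-algebra $D$, the group of path components of the unitary group of $D \otimes \cQ$ is $K_1 (D \otimes \cQ)$. (For injectivity, note that if $u \oplus 1_m$ is homotopic to $1$, then so is $u \otimes 1_n$ for all $n > m$.) Tensoring with $1_{\OI}$ induces an isomorphism on $K_1$. So $u_0$ is homotopic to a unitary $z \in B \otimes \cQ$. In the strict case we argue with the fixed point algebra $B^G$ in place of $B$, using $(B \otimes D)^G = B^G \otimes D$ for nuclear $D$ with the trivial action. Now replace $\Phi_0$ by $\Ad (z) \circ \Phi_0$, replace $u_t$ by $u_t z^*$, and precede this path by one from $1$ to $u_0 z^*$.

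Set $\Theta_t = \Ad (u_t) \circ (\Phi_0 \otimes \id_{\OI})$ for $t < 1$, and $\Theta_1 = \Phi_1 \otimes \id_{\cQ}$. This is a continuous path of cocycle conjugacies. The inverse of $(\theta, w)$ is $(\theta^{-1}, \theta^{-1} (w)^*)$, so the path of inverses is also continuous. Applying $\Theta_t$ pointwise respects the endpoint conditions, and gives a cocycle conjugacy $\Theta \colon A \otimes \cP \to B \otimes \cP$. The morphisms
\[
\ph = \Theta \circ (\id_A \otimes 1_{\cP})
\qquad \mbox{and} \qquad
\psi = \Theta^{-1} \circ (\id_B \otimes 1_{\cP})
\]
are unitarily suspended, using the paths $u_t$ and $\Theta_0^{-1} (u_t^*)$. Let $\overline{\ph}$ and $\overline{\psi}$ be as in Lemma~\ref{L_Desc}(\ref{I_Ex}), and set
\[
\omega = (\overline{\psi} \otimes \id_{\cZ}) \circ \overline{\ph} \colon A \to A \otimes \cZ \otimes \cZ .
\]
As morphisms to $A \otimes \cZ \otimes \cZ \otimes \cP$, and suppressing permutations of the tensor factors, we have
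\begin{align*}
\omega \otimes 1_{\cP}
& \approx \bigl[ (\psi \otimes \id_{\cZ}) \circ \overline{\ph} \bigr] \otimes 1_{\cZ}
 = \bigl[ (\Theta^{-1} \otimes \id_{\cZ}) \circ (\overline{\ph} \otimes 1_{\cP}) \bigr] \otimes 1_{\cZ} \\
& \approx \bigl[ (\Theta^{-1} \otimes \id_{\cZ}) \circ (\ph \otimes 1_{\cZ}) \bigr] \otimes 1_{\cZ}
 = \id_A \otimes 1 .
\end{align*}
Since $\cZ \otimes \cZ \cong \cZ$, Lemma~\ref{L_Desc}(\ref{I_Faith}) gives $\omega \approx \id_A \otimes 1$.

Let $\mu \colon \cZ \otimes \cZ \to \cZ$ be an isomorphism. Define morphisms between $A \otimes \cZ$ and $B \otimes \cZ$ by
\[
\ph' = (\id_B \otimes \mu) \circ (\overline{\ph} \otimes \id_{\cZ})
\qquad \mbox{and} \qquad
\psi' = (\id_A \otimes \mu) \circ (\overline{\psi} \otimes \id_{\cZ}) .
\]
With $\nu = \mu \circ (\id_{\cZ} \otimes \mu)$, we get
\[
\psi' \circ \ph' = (\id_A \otimes \nu) \circ (\omega \otimes \id_{\cZ})
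\approx \id_A \otimes \nu (1 \otimes 1 \otimes \cdot) \approx \id_{A \otimes \cZ} .
\]
By symmetry, $\ph' \circ \psi' \approx \id_{B \otimes \cZ}$. The intertwining theorem of \cite[Section 4]{SzC} states that morphisms which are mutually inverse up to $\approx$ are equivalent to mutually inverse cocycle conjugacies. This gives (\ref{I_Z}). In the strict case, the usual Elliott intertwining argument with invariant unitaries gives an isomorphism which is a pointwise limit of equivariant homomorphisms, and so is equivariant.
\end{proof}

\begin{rmk}
The compatibility condition in Theorem~\ref{T_Main}(\ref{I_Loc}) is needed, even for the trivial group. By classification, the irrational rotation algebras $A_{\theta}$ and $A_{2 \theta}$ become isomorphic after tensoring with either $\cQ$ or $\OI$. Their $\cZ$-stabilizations are distinguished by the range of the trace on $K_0$.
\end{rmk}

\section{Rokhlin dimension}\label{Sec_Rok}

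In this section $G$ is a second countable compact group, and $\af$ is an action of $G$ on a separable unital $C^*$-algebra $A$. For an algebra $D$ with the trivial action, set
\[
r_D = \RD (\af \otimes \id_D) .
\]
We write $B_{\infty} = l^{\infty} (B) / c_0 (B)$. Recall from \cite[Lemma 2.5]{HP} that $\RD (\af) \leq d$ if and only if there is a unital equivariant homomorphism from $C (G^{\star (d + 1)})$ to $A_{\infty} \cap A'$. For finite $G$, the action has Rokhlin dimension at most $d$ (without commuting towers) if there are positive elements $f_{j, g} \in A_{\infty} \cap A'$, for $0 \leq j \leq d$ and $g \in G$, such that
\begin{equation}\label{Eq_Tow}
\af_h (f_{j, g}) = f_{j, h g}, \qquad f_{j, g} f_{j, h} = 0 \ \mbox{ for } g \neq h, \qquad \sum_{j, g} f_{j, g} = 1 .
\end{equation}

\begin{dfn}
Let $C$ and $D$ be separable unital nuclear $C^*$-algebras with actions of $G$. We write $C \prec D$ if there is a unital equivariant homomorphism $C \to (A \otimes D)_{\infty} \cap (A \otimes 1)'$.
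\end{dfn}

As in \cite[Remark 2.2]{HP}, the Choi--Effros theorem and averaging show that an equivariant ucp map from $C$ to a sequence algebra lifts to a sequence of equivariant ucp maps. So $C \prec D$ if and only if there are equivariant ucp maps $C \to A \otimes D$ which are asymptotically multiplicative and asymptotically commute with $A \otimes 1$. In particular, Theorem~\ref{T_Emb} gives $\cP \prec \cZ$.

\begin{lem}\label{L_Prec}
\begin{enumerate}
\item\label{I_Tr}
If $C \prec D$ and $D \prec D'$, then $C \prec D'$.
\item\label{I_Join}
If $C_0 \prec D_0$ and $C_1 \prec D_1$, then $C_0 \star C_1 \prec D_0 \star D_1$.
\item\label{I_RD}
If $D$ has the trivial action and $D \cong D^{\otimes \infty}$, then $r_D \leq d$ if and only if $C (G^{\star (d + 1)}) \prec D$.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{I_Tr}), the relation $D \prec D'$ gives an equivariant homomorphism $A \otimes D \to (A \otimes D')_{\infty}$ which is the identity on $A$. Compose it with one of the approximating maps $C \to A \otimes D$, lift the result, and take a sufficiently late term of the lift.

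For (\ref{I_Join}), let $\sigma^j_k \colon C_j \to A \otimes D_j$ be approximating sequences. In $A \otimes D_0 \otimes D_1$, the maps $\sigma^1_k$ asymptotically commute with each element of $A \otimes D_0$. After passing to a subsequence of $(\sigma^1_k)$, we may therefore assume that the two homomorphisms to $(A \otimes D_0 \otimes D_1)_{\infty}$ have commuting ranges. We obtain a unital equivariant homomorphism
\[
C ([0, 1]) \otimes C_0 \otimes C_1 \to C ([0, 1], A \otimes D_0 \otimes D_1)_{\infty}
\]
whose range commutes with $A$. The subalgebra $C_0 \star C_1$ is generated by the functions $(1 - t) c_0 \otimes 1$ and $t \cdot 1 \otimes c_1$. Their images are represented by the sequences $(1 - t) \sigma^0_k (c_0)$ and $t \sigma^1_k (c_1)$, which lie in $A \otimes (D_0 \star D_1)$.

One direction of (\ref{I_RD}) is immediate. For the other, move the $k$-th approximating map into the $k$-th tensor factor of $D^{\otimes \infty}$.
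\end{proof}

For a finite group $G$, we write $V = l^2 (G)$ for the left regular representation. Thus $C (G) \subseteq B (V)$ equivariantly. The following elementary fact extends \cite[Theorem 4.34]{GHS}.

\begin{lem}\label{L_UHF}
Let $G$ be finite, and let $D$ be $M_{|G|^{\infty}}$ or $\cQ$. If $r_D < \infty$, then $r_D = 0$.
\end{lem}

\begin{proof}
We may assume that $G$ is nontrivial. Set $d = r_D$ and $X = G^{\star (d + 1)}$. The element $y = |G| - [V]$ of the augmentation ideal $I (G)$ satisfies $y^{d + 1} = |G|^d y$. Also $I (G)^{d + 1} K^0_G (X) = 0$ (\cite[Proposition 2.7]{HP}). So, with $n = |G|^d$, the $G$-vector bundles $X \times V^n$ and $X \times \C^{n |G|}$ have the same class. They correspond to vector bundles of rank greater than $d$ over the $d$-dimensional complex $X / G$, so they are isomorphic. Therefore
\[
C (G) \subseteq C (X) \otimes B (V^n) \cong C (X) \otimes M_{n |G|} \prec D \otimes M_{n |G|} \cong D . \qedhere
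\]
\end{proof}

\begin{rmk}\label{R_Abs}
If $D$ is strongly self-absorbing, $A \cong A \otimes D$, and $\RD (\af) < \infty$, then $\af$ is cocycle conjugate to $\af \otimes \id_D$ (\cite[Corollary B]{SzM}). So Lemma~\ref{L_UHF} gives a negative answer to \cite[Question 1.2]{HP}.
\end{rmk}

The next result replaces noncommuting towers by a single tower, at the cost of a remainder which carries a copy of $\OI$.

\begin{prp}\label{P_One}
If $G$ is finite and $\af \otimes \id_{\cQ}$ has finite Rokhlin dimension, then $C (G) \star \OI \prec \cQ$.
\end{prp}

\begin{proof}
Set $F = (A \otimes \cQ)_{\infty} \cap (A \otimes \cQ)'$. We write $\af$ for the action on $F$, and for the entrywise action on matrices over $F$. We claim that for every $m$ there is a unital equivariant homomorphism from
\[
R_m = B \bigl( \C \oplus (V \otimes \C^m) \bigr) \oplus C (G)
\]
to a matrix algebra over $F$. Since $M_n \otimes \cQ \cong \cQ$, the claim implies $R_m \prec \cQ$. Lemma~\ref{L_Rep} provides asymptotically multiplicative equivariant ucp maps
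\[
\rho_k \oplus \ev_0 \colon C (G) \star \OI \to R_{m_k} .
\]
Composing these with sufficiently accurate maps $R_{m_k} \to A \otimes \cQ$ then proves the proposition.

To prove the claim, let $f_{j, g} \in F$ satisfy (\ref{Eq_Tow}), and set $K = (d + 1) |G|$. For $h \in G$, let $x_h \in F^K$ be the column whose $(j, g)$ entry is $f_{j, h g}^{1/2}$. Then $x_h^* x_{h'} = \delta_{h, h'}$ and $\af_g (x_h) = x_{g h}$. So the elements $e_h = x_h x_h^* \in M_K (F)$ are orthogonal projections with $\af_g (e_h) = e_{g h}$. Set $q = 1 - \sum_h e_h$.

Let $C \subseteq M_K (F)$ be the subalgebra generated by $M_K$ and the elements $f_{j, g}$. Let $\ep_1, \ldots, \ep_K$ be the diagonal matrix units of $M_K$. Since $e_1$ is equivalent in $C$ to $\ep_1$, there are partial isometries $y_1, \ldots, y_K \in M_K \otimes C$ with
\[
y_l^* y_l = \ep_l \otimes 1 \qquad \mbox{and} \qquad y_l y_l^* = 1 \otimes e_1 .
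\]

Set $n = m K$. By passing to subsequences, we get $n$ copies of the family $(f_{j, g})$ in $F$, any two of which commute with each other. These give $n$ commuting equivariant copies of $C$ in $M_K^{\otimes n} \otimes F$. We mark elements of the $i$-th copy with a superscript $(i)$. Set
\[
p = q^{(1)} q^{(2)} \cdots q^{(n)}
\qquad \mbox{and} \qquad
p_g = \sum_{i = 1}^{n} q^{(1)} \cdots q^{(i - 1)} e_g^{(i)} .
\]
These are orthogonal projections with sum $1$, the projection $p$ is invariant, and $\af_g (p_h) = p_{g h}$.

Now work in $M_K \otimes M_K^{\otimes n} \otimes F$. The element $y_l^{(i)}$ commutes with $1 \otimes q^{(j)}$ for $j \neq i$. So $y_l^{(i)} (1 \otimes p)$ is a partial isometry with initial projection $\ep_l \otimes p$, whose range lies under the $i$-th summand of $1 \otimes p_1$. It follows that
\[
z_a = \sum_{l = 1}^{K} y_l^{((a - 1) K + l)} (1 \otimes p), \qquad a = 1, 2, \ldots, m,
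\]
are partial isometries with initial projection $1 \otimes p$ and with orthogonal ranges under $1 \otimes p_1$.

Thus $1 \otimes p$ and the elements $\af_g (z_a)$ are partial isometries with a common initial projection and orthogonal ranges. The group permutes them in the same way as the standard basis of $\C \oplus (V \otimes \C^m)$. They therefore define an equivariant homomorphism from the first summand of $R_m$. The orthogonal projections $\af_g \bigl( 1 \otimes p_1 - \sum_a z_a z_a^* \bigr)$ add up to the complement of its unit, and define an equivariant homomorphism from $C (G)$. This proves the claim.
\end{proof}

\begin{thm}\label{T_Rok}
Let $\af$ be an action of a second countable compact group $G$ on a separable unital $C^*$-algebra.
\begin{enumerate}
\item\label{I_Cpt}
We have $\max (r_{\cQ}, r_{\OI}) \leq r_{\cZ} \leq r_{\cQ} + r_{\OI} + 1$.
\item\label{I_Fin}
Suppose that $G$ is finite. Then $r_{\cZ} < \infty$ if and only if $\af \otimes \id_{\cZ}$ has finite Rokhlin dimension and $r_{\OI} < \infty$. In this case,
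\[
r_{\OI} \leq r_{\cZ} \leq r_{\OI} + 1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma~\ref{L_Prec} throughout. The first inequality in (\ref{I_Cpt}) holds because $\cZ$ embeds unitally in $\cQ$ and in $\OI$. If $a = r_{\cQ}$ and $b = r_{\OI}$ are finite, then
\[
C (G^{\star (a + b + 2)}) \cong C (G^{\star (a + 1)}) \star C (G^{\star (b + 1)}) \prec \cQ \star \OI \prec \cZ ,
\]
which gives the second inequality.

In (\ref{I_Fin}), the two conditions are necessary by definition and by (\ref{I_Cpt}). Suppose that they hold, and set $b = r_{\OI}$. The action $\af \otimes \id_{\cQ}$ also has finite Rokhlin dimension, so Proposition~\ref{P_One} gives
\[
C (G) \star C (G^{\star (b + 1)}) \prec C (G) \star \OI \prec \cQ .
\]
Thus $r_{\cQ} < \infty$. Lemma~\ref{L_UHF} now gives $r_{\cQ} = 0$, and (\ref{I_Cpt}) finishes the proof.
\end{proof}

If $\af$ absorbs $\id_{\OI}$, then $r_{\cZ} = r_{\OI}$. The other value occurs as well.

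\begin{exa}\label{E_Sharp}
Let $C$ consist of all $(f, f', z_1, z_2, z_3, z_4) \in C ([0, 1], M_2)^2 \oplus \C^4$ such that
\begin{align*}
f (0) & = \diag (z_1, z_3), & f (1) & = \diag (z_2, z_2), \\
f' (0) & = \diag (z_4, z_2), & f' (1) & = \diag (z_3, z_3) .
\end{align*}
Let the generator $g$ of $\Z / 2 \Z$ exchange $f$ with $f'$ and $z_i$ with $z_{5 - i}$. Let $\af$ be the product action on $A = C^{\otimes \infty}$. We show that $r_{\OI} = 0$ and $r_{\cZ} = 1$.

Let $D$ be $\cQ$ or $\OI$. Choose nontrivial projections $p_1, p_2 \in D$, both of trace $1/2$ in the first case, and with $K_0$-classes $-1$ and $0$ in the second. Set $p_3 = 1 - p_2$ and $p_4 = 1 - p_1$. In both cases there is a path $f$ of projections in $M_2 (D)$ from $\diag (p_1, p_3)$ to $\diag (p_2, p_2)$. Then $(f, 1 - f, p_1, p_2, p_3, p_4)$ is a projection in $C \otimes D$ which $g$ sends to its complement. Moving it into late tensor factors of $A$ shows that $r_D = 0$. By Theorem~\ref{T_Rok}(\ref{I_Cpt}), $r_{\cZ} \leq 1$.

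If $r_{\cZ} = 0$, then for some $n$ there is a projection $e \in C^{\otimes n} \otimes \cZ$ with $\| e + (\af_g \otimes \id) (e) - 1 \| < 1$. Since $\cZ$ has no nontrivial projections, evaluating $e$ at products of the characters $z_i$ gives a function $\xi \colon \{ 1, 2, 3, 4 \}^n \to \{ 0, 1 \}$. The trace is constant along paths of projections. So, in each variable separately, $\xi (1) + \xi (3) = 2 \xi (2)$ and $\xi (2) + \xi (4) = 2 \xi (3)$. Hence $\xi$ is constant, which contradicts the choice of $e$.
\end{exa}

\section{The simple nuclear case}\label{Sec_Nuc}

For simple nuclear algebras, the $\OI$-stable part of our results is governed by the following theorem of Gabe and Szab\'o. Morphisms are as in Section~\ref{Sec_CC}.

\begin{thm}[{\cite[Sections 5 and 6]{GS}}]\label{T_GS}
Let a countable amenable group $G$ act on a separable unital nuclear $C^*$-algebra $C$, and let it act pointwise outerly on a unital Kirchberg algebra $B$.
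\begin{enumerate}
\item\label{I_GS1}
Each $\kappa \in KK^G (C, B)$ with $\kappa_* [1] = [1]$ in $K_0 (B)$ is the class of an injective morphism, which is unique up to asymptotic unitary equivalence.
\item\label{I_GS2}
Suppose that $C$ is also a Kirchberg algebra with a pointwise outer action, and that $\kappa \in KK^G (C, B)$ is invertible. Then the actions on $C \otimes \cK$ and $B \otimes \cK$ are cocycle conjugate. If $\kappa_* [1] = [1]$, then $\kappa$ is the class of a cocycle conjugacy $C \to B$.
\end{enumerate}
\end{thm}

From now on, $A$ and $B$ are simple, separable, unital and nuclear. Their tensor products with $\OI$ are then Kirchberg algebras. Outer automorphisms of $A$ and $B$ remain outer after tensoring with an identity map.

\begin{cor}\label{C_Red}
Let $\af$ and $\bt$ be pointwise outer actions of a countable amenable group $G$ on $A$ and $B$. Then $\af \otimes \id_{\cZ}$ and $\bt \otimes \id_{\cZ}$ are cocycle conjugate if and only if there is an invertible $\kappa \in KK^G (A, B)$ with $\kappa_* [1] = [1]$ such that $\kappa \otimes \id_{\cQ}$ is the class of a cocycle conjugacy $\Phi_0 \colon A \otimes \cQ \to B \otimes \cQ$.
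\end{cor}

\begin{proof}
Given $\kappa$ and $\Phi_0$, Theorem~\ref{T_GS}(\ref{I_GS2}) provides a cocycle conjugacy $\Phi_1$ with class $\kappa \otimes \id_{\OI}$. Over $\cQ \otimes \OI$ the two have the same class, so they are asymptotically unitarily equivalent. Now apply Theorem~\ref{T_Main}. Conversely, given a cocycle conjugacy $\Phi$ of the $\cZ$-stabilizations, define $\Phi_0$ by (\ref{Eq_Loc}), and obtain $\kappa$ from the class of $\Phi$ using the $KK$-equivalence $\C \to \cZ$.
\end{proof}

When $\RD$ is finite, the $\cQ$-stable problem concerns actions with the Rokhlin property, and can be solved. This gives a stably finite counterpart of the classification asked about in \cite[Question 1.3]{HP}, for all finite values at once, with the equivariant $KK$-class as part of the invariant.

\begin{cor}\label{C_Class}
Suppose that $A$ and $B$ are stably finite and $\cZ$-stable, and satisfy the Universal Coefficient Theorem. Let $\af$ and $\bt$ be actions of a finite group $G$ on $A$ and $B$, with $\RD (\af)$ and $\RD (\bt)$ finite. Then $\af$ and $\bt$ are cocycle conjugate if and only if there are an invertible $\kappa \in KK^G (A, B)$ and an equivariant affine homeomorphism $\gamma \colon T (B) \to T (A)$ such that $\kappa_* [1] = [1]$ and $\tau (\kappa_* x) = \gamma (\tau) (x)$ for all $x \in K_0 (A)$ and $\tau \in T (B)$.
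\end{cor}

\begin{proof}
Only sufficiency needs proof. The actions are pointwise outer by (\ref{Eq_Tow}), and absorb $\id_{\cZ}$ by Remark~\ref{R_Abs}. So it is enough to find $\Phi_0$ as in Corollary~\ref{C_Red}. We use primes to denote tensor products with $\cQ$. By Lemma~\ref{L_UHF}, $\af'$ and $\bt'$ have the Rokhlin property.

By \cite[Theorem B]{CGSTW} and Elliott intertwining, isomorphisms $A' \to B'$ modulo approximate unitary equivalence correspond bijectively to isomorphisms of the total invariant. Here $K$-theory with finite coefficients vanishes. So this invariant consists of $K_*$, the class of the unit, the traces, the pairing $\rho$, and the natural extension
\[
0 \to \operatorname{Aff} T / \overline{\rho (K_0)} \to \overline{K}{}_1^{\mathrm{alg}} \to K_1 \to 0 .
\]
This is an extension of rational vector spaces, so it splits $G$-equivariantly. Hence $(\kappa'_*, \gamma)$ extends to an equivariant isomorphism of total invariants. We get an isomorphism $\theta \colon A' \to B'$ inducing $\kappa'_*$ such that $\theta \circ \af'_g \circ \theta^{-1}$ is approximately unitarily equivalent to $\bt'_g$ for all $g$. By \cite[Theorem 3.5]{Iz}, Rokhlin actions which are pointwise approximately unitarily equivalent are conjugate by an approximately inner automorphism. So there is an equivariant isomorphism $\Phi_0 \colon A' \to B'$ inducing $\kappa'_*$.

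Set $x = KK^G (\Phi_0) - \kappa'$. Since $K_* (B')$ is divisible, the Universal Coefficient Theorem shows that the image of $x$ in $KK (A', B')$ is zero. Thus $x \otimes \id_{C (G)} = 0$. The class $[V] \in KK^G (\C, \C)$ factors through $C (G)$, so $[V] x = 0$.

It remains to see that $[V]$ acts invertibly. Give $M = B (V)^{\otimes \infty}$ the product action. By \cite[Theorem 3.5]{Iz} again, $B' \cong B' \otimes M$ equivariantly. The shift $b \mapsto 1 \otimes b$ of $M$ is equivariantly homotopic to the identity, as one sees by joining the flips of consecutive tensor factors to $1$ through invariant unitaries. So the map $M \to B (V) \otimes M$ is a $KK^G$-equivalence. Up to Morita equivalence it is multiplication by $[V]$. Therefore $x = 0$.
\end{proof}

We finish with the values of $\RD$. By \cite[Theorem A]{GHV}, the standing hypothesis of the next result holds for all strongly outer actions when $A$ is $\cZ$-stable and $T (A)$ is a Bauer simplex with finite dimensional extreme boundary. The hypothesis in (\ref{I_Conv}) holds, for example, if $A$ is $KK^G$-equivalent to $C (Y)$ for a finite $G$-complex $Y$. The $KK$-theoretic part of the proof of (\ref{I_Conv}) is a form of the Atiyah--Segal argument; compare \cite{AK}.

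\begin{cor}\label{C_KK}
Let $\af$ be an action of a finite group $G$ on $A$ such that $\af \otimes \id_{\cZ}$ has finite Rokhlin dimension.
\begin{enumerate}
\item\label{I_Inv}
If $\bt$ is another such action, on $B$, and $\af$ and $\bt$ are $KK^G$-equivalent, then $\RD (\af \otimes \id_{\cZ}) \leq \RD (\bt \otimes \id_{\cZ}) + 1$.
\item\label{I_Ret}
If the inclusion $A \to C (G^{\star (d + 1)}) \otimes A$ has a left inverse in $KK^G$, then $\RD (\af \otimes \id_{\cZ}) \leq d + 1$.
\item\label{I_Conv}
Suppose that $A$ lies in the thick subcategory of $KK^G$ generated by the algebras $C (G / H)$. Then $\RD (\af \otimes \id_{\cZ}) < \infty$ if and only if there is $n$ such that $I (H)^n K^H_* (A) = 0$ for all subgroups $H \subseteq G$.
\end{enumerate}
\end{cor}

\begin{proof}
The actions are pointwise outer, by (\ref{Eq_Tow}). In (\ref{I_Inv}), Theorem~\ref{T_GS}(\ref{I_GS2}) shows that the actions on $A \otimes \OI \otimes \cK$ and $B \otimes \OI \otimes \cK$ are cocycle conjugate. Kirchberg's central sequence algebra, with its action, is unchanged by tensoring with $\cK$ and by cocycle perturbation (see \cite[Section 1]{Ki}). So $\af \otimes \id_{\OI}$ and $\bt \otimes \id_{\OI}$ have the same value of $\RD$, and Theorem~\ref{T_Rok} applies.

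For (\ref{I_Ret}), set $X = G^{\star (d + 1)}$ and $D = A \otimes \OI$. By Theorem~\ref{T_GS}(\ref{I_GS1}), the left inverse is realized by a morphism $\psi \colon C (X) \otimes D \to D$, and there are unitaries $u_k$ such that the restriction of $\Ad (u_k) \circ \psi$ to $D$ converges to $(\id_D, 1)$. The restrictions to $C (X)$ are then asymptotically central and asymptotically equivariant. So $r_{\OI} \leq d$, and Theorem~\ref{T_Rok} applies.

In (\ref{I_Conv}), finiteness of $\RD$ passes to subgroups, so necessity follows from \cite[Corollary 2.8]{HP}. For sufficiency, let $\mathcal{T}$ be the class of objects $D$ of $KK^G$ such that $D \to C (G^{\star k}) \otimes D$ has a left inverse for some $k$. By (\ref{I_Ret}), it is enough to prove that $A \in \mathcal{T}$.

We first show that $\mathcal{T}$ is thick. Let $J_k$ be the algebra of functions vanishing at infinity on the open cone over $G^{\star k}$, and let $\ep_k \colon J_k \to \C$ be evaluation at the vertex. By the mapping cone sequence, a left inverse exists if and only if $\ep_k \otimes \id_D = 0$ in $KK^G$. This condition passes to retracts and suspensions. Let $D' \to D \to D''$ be part of an exact triangle, with $\ep_l \otimes \id_{D'} = 0$ and $\ep_k \otimes \id_{D''} = 0$. Then $\ep_k \otimes \id_D$ factors through $D'$. Since $\ep_{l + k} = \ep_l \otimes \ep_k$, we get $\ep_{l + k} \otimes \id_D = 0$.

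Next, fix a subgroup $H$. For $L \subseteq H$, the module $KK^H_* (C (H / L), A) \cong K^L_* (A)$ is annihilated by $I (H)^n$. The objects $D$ for which $KK^H_* (D, A)$ is annihilated by a power of $I (H)$ form a thick subcategory of $KK^H$, which therefore contains $A$. So $I (H)^m [\id_A] = 0$ in $KK^H (A, A)$ for some $m$.

We now prove that $C (G / H) \otimes A \in \mathcal{T}$, by induction on $|H|$. For trivial $H$, multiplication in $C (G)$ gives a left inverse with $k = 1$. Otherwise, let $U$ be the direct sum of $m$ copies of $l^2 (H) \ominus \C$. Its Euler class lies in $I (H)^m$. By equivariant Bott periodicity, $A$ is therefore a retract in $KK^H$ of $C (S (U)) \otimes A$, where $S (U)$ is the unit sphere. Inducing, we see that $C (G / H) \otimes A$ is a retract of $C (G \times_H S (U)) \otimes A$. The sphere is a finite $H$-complex whose stabilizers are proper subgroups of $H$. So the last algebra is in $\mathcal{T}$, by thickness and the induction hypothesis. Taking $H = G$ completes the proof.
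\end{proof}

\end{document}
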